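\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=0.8in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmpairs}{Theorem~\ref{thm:pairs}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\outdeg}{outdeg}

\begin{document}
\title{Generalized Alexander polynomials via plane polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Setiabrata and of Gao--Yuan that the generalized Alexander polynomial $f_{\mathcal A}(t)$ of a flat vector arrangement has log-concave coefficients. Their proofs rest on the Khovanskii--Teissier and Alexandrov--Fenchel inequalities; ours needs neither. We write the coefficients as weighted sums over the vertices of a simple polytope. Adding up an area inequality over the two-dimensional faces gives a spectral gap on the graph of this polytope, and log-concavity follows by testing the gap on linear functions.
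\end{abstract}

\maketitle

\section{Introduction}

Suppose that the vectors $\mathcal A=\{a_1,\dots,a_N\}$ span $\RR^n$ and that $\mathcal A$ is \emph{flat}: some linear functional takes the value $1$ on every $a_i$. The \emph{generalized Alexander polynomial} of Li--Postnikov \cite{LP13} (see also \cite{KMP25}) counts the bases $B$ of $\mathcal A$, weighted by volume, according to their external semi-activity with respect to a generic $\rho\in\RR^N$:
\[
f_{\mathcal A}(t)=\sum_B|\det a_B|\,t^{\ext_\rho(B)}.
\]
Here and below, $a_B$ is the matrix with columns $a_i$, $i\in B$. The purpose of this paper is to give a short proof, from first principles, of the following result.

\begin{thm}[{\cite[Theorem 1.4]{Set26}, \cite[Theorem 1.1]{GY26b}}]
\label{thm:main}
For every flat arrangement $\mathcal A$ spanning $\RR^n$, the coefficient sequence of $f_{\mathcal A}(t)$ is log-concave and has no internal zeros.
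\end{thm}

\subsection*{Balanced pairs}
The argument proves a more general statement at no extra cost. A \emph{balanced pair} in $\RR^d$ is a family of vectors $b=(b_i)_{i\in I}$, indexed by a finite set $I=X\sqcup Y$ with $|X|,|Y|>d$, such that
\[
\sum_{i\in X}b_i=\sum_{i\in Y}b_i=0.
\]
A \emph{wall} is a cone generated by $d-1$ of the $b_i$. For $r\in\RR^d$ and $k\in\ZZ$, set
\begin{equation}
\label{eqn:fk}
f_k(b,r)\coloneqq\sum_{\substack{J\subseteq I,\ |J|=d,\ |J\cap X|=k\\ r\in\cone(b_J)}}|\det b_J|.
\end{equation}

\begin{thm}
\label{thm:pairs}
Let $b$ be a balanced pair in $\RR^d$ with $d\geq2$, and suppose that $r$ lies on no wall. Then the sequence $(f_k(b,r))_k$ is log-concave and has no internal zeros.
\end{thm}

Theorem~\ref{thm:main} is the case in which the two halves of $b$ are a Gale transform of $\mathcal A$ and its negative.

\subsection*{Connection with earlier work}
Hafner--M\'esz\'aros--Vidinas \cite{HMV24} used Lorentzian polynomials to prove log-concavity for Alexander polynomials of special alternating links, which are instances of $f_{\mathcal A}(t)$ by \cite{KMP25}. Gao--Yuan \cite{GY26a} deduced from the $g$-theorem that every $f_{\mathcal A}(t)$ is trapezoidal.

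We know of two earlier proofs of log-concavity in general. Setiabrata \cite{Set26} triangulates the Lawrence polytope, identifies $f_{\mathcal A}(t)$ with a Chow class by a toric Gr\"obner degeneration, and applies the Khovanskii--Teissier inequalities. Gao--Yuan \cite{GY26b} show that the coefficients are mixed volumes of consecutive slices of a zonotope and apply the Alexandrov--Fenchel inequality; they obtain a sharper inequality depending on $n$, which we do not recover. Thus each proof first translates the problem into another theory and then quotes a deep inequality of that theory. The proof below uses only linear algebra, the description of the faces of a simple polytope, and the Brunn--Minkowski inequality for two plane polygons of equal area, whose few lines of proof we include.

\subsection*{Log-concavity from a spectral gap}
When $b$ is in general position, its normalized nonnegative linear dependences form a simple polytope $P$. By Cramer's rule, the numbers $f_k$ are weighted sums of coordinates of vertices of $P$. We put a Laplacian $L$ on the graph of $P$, with weights that can be concentrated at any chosen $k$. A single sum over the two-dimensional faces of $P$, with no induction on dimension, shows that each eigenvalue $\lambda$ of $-L$ satisfies $\lambda^2\geq\lambda$. On linear functions, the resulting gap becomes $f_k^2\geq f_{k-1}f_{k+1}$.

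Getting a spectral gap from $\lambda^2\geq\lambda$ is the method of Bochner and Lichnerowicz. We take it, along with the way of normalizing $L$, from Shenfeld--van Handel's proof of the Alexandrov--Fenchel inequality \cite{SvH19}. Closely related operators on graphs of polytopes were studied by Izmestiev \cite{Izm10} and by Narayanan--Shah--Srivastava \cite{NSS21}, who deduce their spectral properties from volume inequalities in the ambient dimension. Our polygon inequality is a form of the classical discrete Wirtinger inequality (cf.\ \cite{Izm15}). The contribution here is the link between $f_k$ and $P$, and the observation that summing over polygons permits weights which isolate three consecutive coefficients.

\subsection*{Roadmap of the paper}
Section~\ref{sec:background} contains definitions and the polygon inequality. Section~\ref{sec:polytope} introduces $P$, and Section~\ref{sec:gap} establishes the spectral gap. Theorems~\ref{thm:main} and~\ref{thm:pairs} follow in Section~\ref{sec:log-concave}. Section~\ref{sec:graphical} is an independent supplement, with a direct derivation of the multidegree formula \cite[Theorem 1.1]{Set26}.

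\subsection*{Use of AI}
The arguments and the text of this paper were produced by an AI system.

\section{Background}
\label{sec:background}

\subsection*{External semi-activity and complementary minors}
Given a basis $B\subseteq[N]$ of $\mathcal A$ and $j\notin B$, let $\lambda^{B,j}\in\RR^N$ be the unique linear dependence among the $a_i$ that is supported in $B\cup\{j\}$ and has $j$-th coordinate $1$. We call $\rho\in\RR^N$ \emph{generic} if all the numbers $\rho\cdot\lambda^{B,j}$ are nonzero. Then $\ext_\rho(B)$ is the number of $j\notin B$ with $\rho\cdot\lambda^{B,j}>0$.

We use the following standard fact twice.

\begin{lem}
\label{lem:minors}
Let $A$ be a matrix with $p$ linearly independent rows, and let the rows of $M$ form a basis of $\ker A$. There is a constant $\kappa>0$ such that $|\det A_S|=\kappa\,|\det M_{S^c}|$ for every set $S$ of $p$ columns.
\end{lem}
\begin{proof}
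After reordering columns and performing row operations, we have $A=(\mathrm{Id}\mid U)$ and $M=(-U^{\mathsf T}\mid\mathrm{Id})$. Now $\det A_S$ and $\det M_{S^c}$ are, up to sign, the same minor of $U$.
\end{proof}

\subsection*{Plane polygons}
The next lemma and its proof are classical; see \cite[\S7.1]{Sch14}.

\begin{lem}
\label{lem:BM}
If two convex polygons $Q,Q'\subset\RR^2$ both have area $a$, then $\frac12(Q+Q')$ has area at least $a$.
\end{lem}
\begin{proof}
For $0<u<a$, let $x_1(u)$ be the abscissa to the left of which $Q$ has area $u$, and let $y_1(u)$ be the length of the vertical chord of $Q$ there, so that $dx_1/du=1/y_1$. Define $x_2,y_2$ in the same way for $Q'$. The chord of $\frac12(Q+Q')$ at abscissa $\frac12(x_1+x_2)$ has length at least $\frac12(y_1+y_2)$. So the area is at least $\int_0^a\frac14(y_1+y_2)(y_1^{-1}+y_2^{-1})\,du\geq a$.
\end{proof}

\begin{lem}
\label{lem:polygon}
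Let $Q\subset\RR^2$ be a convex polygon with vertices $v_l$, indexed cyclically in counterclockwise order, and choose vectors $\nu_l$ with $\det(v_{l+1}-v_l,\nu_l)=1$. Given a real function $\varphi$ on the vertices, let $g_l$ be the linear functional with $g_l(v_{l\pm1}-v_l)=\varphi(v_{l\pm1})-\varphi(v_l)$. Then
\[
\sum_l\bigl(\varphi(v_{l+1})-\varphi(v_l)\bigr)\,(g_{l+1}-g_l)(\nu_l)\leq0.
\]
\end{lem}
\begin{proof}
Write $g_l=\det(q_l,\cdot)$ with $q_l\in\RR^2$. Since $g_l$ and $g_{l+1}$ agree on $v_{l+1}-v_l$, we have
\[
q_{l+1}-q_l=\tau_l(v_{l+1}-v_l),\qquad\text{where }\tau_l=(g_{l+1}-g_l)(\nu_l).
\]
Hence, for small $|\varepsilon|$, the points $v_l+\varepsilon q_l$ are the vertices of a convex polygon $Q_\varepsilon$ whose sides are parallel to those of $Q$. Averaging the inequalities that define $Q_\varepsilon$ and $Q_{-\varepsilon}$ gives $\frac12(Q_\varepsilon+Q_{-\varepsilon})\subseteq Q$. By the shoelace formula,
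\[
2\area(Q_\varepsilon)=2\area(Q)+\varepsilon\sum_l\det(q_l,v_{l+1}-v_{l-1})+\varepsilon^2\sum_l\det(q_l,q_{l+1}-q_l).
\]
The coefficient of $\varepsilon$ is $\sum_l(\varphi(v_{l+1})-\varphi(v_{l-1}))=0$, and the coefficient of $\varepsilon^2$ is the sum in the statement. So $Q_\varepsilon$ and $Q_{-\varepsilon}$ have the same area, and this area is at most $\area(Q)$ by Lemma~\ref{lem:BM}.
\end{proof}

\section{The polytope of nonnegative dependences}
\label{sec:polytope}
Here we express the numbers $f_k$ through the vertices of a simple polytope (Lemma~\ref{lem:moments}). In this section and the next, $d\geq2$ and $b$ is a balanced pair in \emph{general position}, meaning that any $d$ of the $b_i$ are linearly independent.

The first lemma is the counterpart of Li--Postnikov's theorem that $f_{\mathcal A}(t)$ does not depend on $\rho$.

\begin{lem}
\label{lem:invariance}
The number $f_k\coloneqq f_k(b,r)$ is the same for all $r$ lying on no wall.
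\end{lem}
\begin{proof}
It is locally constant off the walls. Move $r$ along a generic segment, which crosses walls transversally, one at a time, and in their relative interiors. When $r$ crosses $\cone(b_R)$, it enters the cones $\cone(b_{R\cup\{i\}})$ with $b_i$ on one side of that wall and leaves those with $b_i$ on the other side. So $f_k(b,r)$ changes by $\pm\sum_{i\in X}\det(b_R,b_i)$ if $|R\cap X|=k-1$, by $\pm\sum_{i\in Y}\det(b_R,b_i)$ if $|R\cap X|=k$, and not at all otherwise. Both sums vanish because $b$ is balanced.
\end{proof}

The space $K\coloneqq\{z\in\RR^I\colon\sum_iz_ib_i=0\}$ contains the indicator vectors $\one_X$ and $\one_Y$. Fix $\eta=(\alpha,\beta)\in\RR^2_{>0}$ and put
\[
\sigma(z)\coloneqq\Bigl(\frac1{|X|}\sum_{i\in X}z_i,\ \frac1{|Y|}\sum_{i\in Y}z_i\Bigr),\qquad P\coloneqq\{z\in K\colon z\geq0,\ \eta\cdot\sigma(z)=1\}.
\]
Thus $P$ is the polytope of nonnegative solutions of $\sum_iz_i\hat b_i=(0,1)\in\RR^d\times\RR$, where $\hat b_i\coloneqq(b_i,\alpha/|X|)$ for $i\in X$ and $\hat b_i\coloneqq(b_i,\beta/|Y|)$ for $i\in Y$. The \emph{support} of a face $F$ is the set of coordinates that do not vanish identically on $F$, and $\type(F)\coloneqq|\supp(F)\cap X|$.

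By general position, every point of $P$ has at least $d+1$ nonzero coordinates. At a vertex $v$, the vectors $\hat b_i$ with $i\in\supp(v)$ are independent, so they form a basis of $\RR^{d+1}$. Set
\[
m_v\coloneqq|\det\hat b_{\supp(v)}|>0.
\]
For $i\notin\supp(v)$, let $e_{v,i}\in K$ be the unique dependence among the vectors $\hat b$ that is supported in $\supp(v)\cup\{i\}$ and has $i$-th coordinate $1$. Near $v$, the polytope $P$ coincides with the simplicial cone $v+\sum_i\RR_{\geq0}\,e_{v,i}$. Hence $P$ is simple, and each set $S\supseteq\supp(v)$ is the support of exactly one face through $v$, whose edge directions at $v$ are the $e_{v,i}$ with $i\in S\setminus\supp(v)$.

The vectors $v$ and $e_{v,i}$ form the basis of $K$ dual to the functionals $\eta\cdot\sigma$ and $z_i$, $i\notin\supp(v)$. In particular,
\begin{equation}
\label{eqn:expand}
\one_X=\alpha v+\sum_{i\in X\setminus\supp(v)}e_{v,i},\qquad\one_Y=\beta v+\sum_{i\in Y\setminus\supp(v)}e_{v,i}.
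\end{equation}

\begin{lem}
\label{lem:moments}
For each $k\in\ZZ$, the vertices of type $k$ satisfy $\sum_{\type(v)=k}m_v\,\sigma(v)=(f_{k-1},f_k)$.
\end{lem}
\begin{proof}
Fix $i\in I$. By general position, $-b_i$ lies on no wall, and in no $\cone(b_J)$ with $|J|=d$ and $i\in J$. So $v\mapsto J=\supp(v)\setminus\{i\}$ is a bijection from the vertices with $v_i>0$ to the $d$-sets $J$ with $-b_i\in\cone(b_J)$. Cramer's rule gives $m_vv_i=|\det b_J|$. By Lemma~\ref{lem:invariance} with $r=-b_i$, the sum $\sum_{\type(v)=k}m_vv_i$ equals $f_{k-1}$ if $i\in X$ and $f_k$ if $i\in Y$. Now average over $X$ and over $Y$.
\end{proof}

\begin{lem}
\label{lem:volumes}
Lebesgue measure on a face $F$ can be scaled so that, at every vertex $v$ of $F$, the edge directions $e_{v,i}$ of $F$ span a parallelepiped of volume $1/m_v$.
\end{lem}
\begin{proof}
Let $S=\supp(F)$ and fix a vertex $w$ of $F$. Apply Lemma~\ref{lem:minors} to $\hat b_S$ and the matrix whose rows are the edge directions of $F$ at $v$. The minor of the latter on the columns $S\setminus\supp(v)$ is $1$, so $\kappa=m_v$, and its minor on the columns $S\setminus\supp(w)$ is $\pm m_w/m_v$. It therefore suffices to measure volume in the coordinates $S\setminus\supp(w)$ and divide by $m_w$.
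\end{proof}

We use this scaling on edges and on two-dimensional faces, and write $\ell_E$ for the length of an edge $E$. If $E=vv'$ leaves $v$ in the direction $e_{v,i}$, then
\begin{equation}
\label{eqn:edge}
v'-v=\ell_E\,m_v\,e_{v,i}.
\end{equation}

\section{A spectral gap}
\label{sec:gap}
We now define a Laplacian on the graph of $P$ and bound its spectrum (Proposition~\ref{prop:gap}).

Let $\chi_i\coloneqq(1,0)$ for $i\in X$ and $\chi_i\coloneqq(0,1)$ for $i\in Y$. Given a real function $\varphi$ on the vertices of $P$, let $g_v$ be the unique linear functional on $K$ that agrees with $\varphi$ at $v$ and at all neighbors of $v$. By~\eqref{eqn:expand},
\begin{equation}
\label{eqn:gbar}
\bar g(v)\coloneqq\bigl(g_v(\one_X),g_v(\one_Y)\bigr)=\varphi(v)\,\eta+D\varphi(v),\qquad\text{where }D\varphi(v)\coloneqq\sum_{i\notin\supp(v)}g_v(e_{v,i})\,\chi_i.
\end{equation}
Fix a positive log-concave sequence $(c_k)_{k\in\ZZ}$. For a vertex $v$ of type $k$, and for an edge $E$ of type $k$, put
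\[
C_v\coloneqq\begin{pmatrix}c_{k+1}&c_k\\c_k&c_{k-1}\end{pmatrix},\qquad\mathbf c_E\coloneqq(c_k,c_{k-1}).
\]
Then $\det C_v\leq0$. Adding $i$ to a support raises the type by one exactly when $i\in X$. It follows that $C_v\chi_i=\mathbf c_E$ if the edge $E$ has support $\supp(v)\cup\{i\}$, and that $\mathbf c_E\cdot\chi_j=c_{\type(Q)-1}$ if the two-dimensional face $Q$ has support $\supp(E)\cup\{j\}$.

By~\eqref{eqn:edge}, we get $m_vC_vD\varphi(v)=\sum_{E=vv'}\ell_E^{-1}(\varphi(v')-\varphi(v))\,\mathbf c_E$, a sum over the edges at $v$. Orient each edge $E=vv'$ arbitrarily and write $\delta_E\varphi\coloneqq\varphi(v')-\varphi(v)$. Summation by parts gives, for every $\RR^2$-valued function $\Psi$ on the vertices,
\begin{equation}
\label{eqn:parts}
\sum_vm_v\,\Psi(v)\cdot C_vD\varphi(v)=-\sum_E\frac{\delta_E\varphi}{\ell_E}\;\mathbf c_E\cdot\delta_E\Psi.
\end{equation}

\begin{lem}
\label{lem:bochner}
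Every $\varphi$ satisfies $\sum_vm_v\,\bar g(v)\cdot C_vD\varphi(v)\geq0$.
\end{lem}
\begin{proof}
Let $E=vv'$ be an edge. The two-dimensional faces $Q\supset E$ have supports $\supp(E)\cup\{j\}$, one for each $j\notin\supp(E)$. The vector $\nu_{E,Q}\coloneqq e_{v,j}/\ell_E$ points from the line of $E$ to the side containing $Q$. By~\eqref{eqn:edge} and Lemma~\ref{lem:volumes}, it spans with $v'-v$ a parallelogram of area $1$ in the plane of $Q$.

The functional $g_{v'}-g_v$ vanishes at $v$ and $v'$, and hence on the direction of $E$. Evaluating it on~\eqref{eqn:expand} gives $\delta_E\bar g=\sum_{j\notin\supp(E)}(g_{v'}-g_v)(e_{v,j})\,\chi_j$. So for $\Psi=\bar g$, the right side of~\eqref{eqn:parts} equals
\[
-\sum_Qc_{\type(Q)-1}\sum_{E=vv'\subset Q}\delta_E\varphi\;(g_{v'}-g_v)(\nu_{E,Q}).
\]
With $\nu_{E,Q}$ held fixed, each summand is symmetric in $v$ and $v'$, so we may traverse the boundary of $Q$ cyclically. On vectors parallel to $Q$, the $g_v$ are the functionals of Lemma~\ref{lem:polygon}. That lemma shows that every inner sum is at most $0$.
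\end{proof}

Define an inner product and a linear operator on functions on the vertices by
\[
\langle\varphi,\psi\rangle\coloneqq\sum_vm_v\,(\eta\cdot C_v\eta)\,\varphi(v)\psi(v),\qquad L\varphi(v)\coloneqq\frac{\eta\cdot C_vD\varphi(v)}{\eta\cdot C_v\eta}.
\]

\begin{prop}
\label{prop:gap}
If $\langle\varphi,1\rangle=0$, then $\langle\varphi,\varphi+L\varphi\rangle\leq0$.
\end{prop}
\begin{proof}
Taking $\Psi=\psi\eta$ in~\eqref{eqn:parts} gives
\[
\langle\psi,L\varphi\rangle=-\sum_E\frac{\mathbf c_E\cdot\eta}{\ell_E}\,\delta_E\varphi\,\delta_E\psi
\]
for all $\varphi,\psi$. So $-L$ is self-adjoint and positive semidefinite. Its kernel consists of the constants, because the graph of a polytope is connected.

For any $x\in\RR^2$ we have $(\eta\cdot C_v\eta)(x\cdot C_vx)-(\eta\cdot C_vx)^2=\det(C_v)\det(\eta,x)^2\leq0$. With $x=D\varphi(v)$, this reads
\[
D\varphi(v)\cdot C_vD\varphi(v)\leq(\eta\cdot C_v\eta)\,(L\varphi(v))^2.
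\]
Combining this with~\eqref{eqn:gbar} and Lemma~\ref{lem:bochner}, we find that $\langle\varphi,L\varphi\rangle+\langle L\varphi,L\varphi\rangle\geq0$ for all $\varphi$. Thus every eigenvalue $\lambda$ of $-L$ satisfies $\lambda^2\geq\lambda$. On the orthogonal complement of the constants, the eigenvalues are positive, and so they are at least $1$.
\end{proof}

\section{Linear test functions and log-concavity}
\label{sec:log-concave}
It remains to apply Proposition~\ref{prop:gap} to a linear function.

\begin{thmpairs}
Let $b$ be a balanced pair in $\RR^d$ with $d\geq2$, and suppose that $r$ lies on no wall. Then the sequence $(f_k(b,r))_k$ is log-concave and has no internal zeros.
\end{thmpairs}
\begin{proof}
Assume first that $b$ is in general position. Choose a nonzero $\xi\in\RR^2$ such that $\varphi\coloneqq\xi\cdot\sigma$ satisfies the single linear condition $\langle\varphi,1\rangle=0$. As $\varphi$ is linear on $K$, we have $g_v=\varphi$ and $\bar g(v)=\xi$ for every $v$. Put $\gamma_k\coloneqq\alpha c_{k+1}+\beta c_k$, so that $C_v\eta=(\gamma_k,\gamma_{k-1})$ when $v$ has type $k$. By Proposition~\ref{prop:gap}, Equation~\eqref{eqn:gbar} and Lemma~\ref{lem:moments},
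\begin{align*}
0\geq\langle\varphi,\varphi+L\varphi\rangle&=\sum_vm_v\,(\xi\cdot\sigma(v))\,(\eta\cdot C_v\xi)\\
&=\sum_k(f_{k-1}\xi_1+f_k\xi_2)(\gamma_k\xi_1+\gamma_{k-1}\xi_2)\\
&=\sum_k\gamma_k\;\xi\cdot H_k\xi,\qquad\text{where }H_k\coloneqq\begin{pmatrix}f_{k-1}&f_k\\f_k&f_{k+1}\end{pmatrix}.
\end{align*}
So the finite sum $\sum_k\gamma_kH_k$ is not positive definite, for any choice of $\eta$ and $(c_k)$.

Fix $j$, and take $\eta=(\varepsilon,1)$ and $c_k=\varepsilon^{|k-j|}$ with $0<\varepsilon<1$. The $H_k$ do not depend on $\varepsilon$, so $\sum_k\gamma_kH_k\to H_j$ as $\varepsilon\to0$. Positive definiteness is an open condition, so $H_j$ is not positive definite. Since its entries are nonnegative, this forces $f_j^2\geq f_{j-1}f_{j+1}$.

A vertex of type $k\leq d$ has a nonzero coordinate in $Y$. So for $0\leq k\leq d$, Lemma~\ref{lem:moments} shows that $f_k>0$ exactly when $P$ has a vertex of type $k$. The graph of $P$ is connected and the types of adjacent vertices differ by at most one, so there are no internal zeros. Together with log-concavity, this gives $f_j\geq\min(f_i,f_k)$ whenever $i<j<k$.

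Now let $b$ be arbitrary. The balanced pairs indexed by $X\sqcup Y$ form a vector space, in which any $d$ of the vectors can be prescribed freely because $|X|,|Y|>d$. As $r\neq0$, it follows that $b$ is a limit of balanced pairs $b'$ for which any $d$ of the vectors $r$ and $b'_i$, $i\in I$, are independent. The contribution of each set $J$ to~\eqref{eqn:fk} is continuous at $b$: if $\det b_J=0$ it tends to zero, and otherwise the coordinates of $r$ in the basis $b_J$ are nonzero and keep their signs nearby. Hence the inequalities $f_j^2\geq f_{j-1}f_{j+1}$ and $f_j\geq\min(f_i,f_k)$ pass to the limit.
\end{proof}

\begin{thmmain}
For every flat arrangement $\mathcal A$ spanning $\RR^n$, the coefficient sequence of $f_{\mathcal A}(t)$ is log-concave and has no internal zeros.
\end{thmmain}
\begin{proof}
The degree of $f_{\mathcal A}(t)$ is at most $d\coloneqq N-n$, so we may assume $d\geq2$. Let $b_1,\dots,b_N\in\RR^d$ be the columns of a matrix whose rows form a basis of the dependences of $\mathcal A$. Flatness says that every dependence has coordinate sum zero, so $\sum_ib_i=0$. Thus $b_1,\dots,b_N$ (indexed by $X$) and $-b_1,\dots,-b_N$ (indexed by $Y$) form a balanced pair $b$. Put $r\coloneqq\sum_{i=1}^N\rho_ib_i$.

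By Lemma~\ref{lem:minors}, $|\det a_B|=\kappa\,|\det b_J|$ whenever $|B|=n$ and $J=[N]\setminus B$. Let $B$ be a basis, let $j\in J$, and let $\theta_j$ be the $j$-th coordinate function of the basis $b_J$. The vector $(\theta_j(b_i))_{i\in[N]}$ is a dependence of $\mathcal A$ that equals $1$ at $j$ and vanishes on $J\setminus\{j\}$, so it is $\lambda^{B,j}$. Therefore $\theta_j(r)=\rho\cdot\lambda^{B,j}\neq0$.

It follows that $r$ lies on no wall. It also follows that exactly one choice of signs puts $r$ in the cone generated by the vectors $\pm b_j$, $j\in J$, and that this choice has $\ext_\rho(B)$ plus signs. Hence $f_{\mathcal A}(t)=\kappa\sum_kf_k(b,r)\,t^k$, and Theorem~\ref{thm:pairs} applies.
\end{proof}

\section{Graphical arrangements and the multidegree formula}
\label{sec:graphical}
This section is independent of the others. We point out that Setiabrata's multidegree formula can also be obtained without a degeneration. The variety involved is the closure of the image of a product of linear projections, a class whose multidegrees were determined by Li \cite{Li18}, and the inequalities that appear are Postnikov's dragon marriage conditions \cite[\S5]{Pos09}. We give the short argument in full.

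Let $G$ be a connected directed graph with at least one edge, and let $s(e)$ and $t(e)$ be the source and target of an edge $e$. Attach variables $x_e$ and $y_e$ to the vectors $\one_{s(e)}-\one_{t(e)}+\one_e$ and $\one_e$ in $\RR^{V(G)}\times\RR^{E(G)}$. Their toric ideal defines a variety $\widehat X_G\subseteq\prod_v\PP^{\deg(v)-1}$, where $x_e$ is a coordinate on the factor $s(e)$ and $y_e$ is a coordinate on the factor $t(e)$. Let $\mathfrak S_G(\mathbf z)$ be its multidegree. Finally, put
\[
Z_G\coloneqq\sum_e[0,\one_{s(e)}-\one_{t(e)}],\qquad Z_G^-\coloneqq\{\mathbf p\colon\mathbf p+\one_v\in Z_G\text{ for all }v\in V(G)\}.
\]

\begin{thm}[{\cite[Theorem 1.1]{Set26}}]
We have $\mathfrak S_G(\mathbf z)=\sum_{\mathbf p\in Z_G^-\cap\ZZ^{V(G)}}\mathbf z^{\outdeg(G)-\one-\mathbf p}$.
\end{thm}
\begin{proof}
The change of basis $\one_e\mapsto\one_e+\one_{t(e)}$ turns the two vectors above into $\one_{s(e)}+\one_e$ and $\one_{t(e)}+\one_e$. So $\widehat X_G$ is the closure of the image of $T\coloneqq(\CC^*)^{E(G)}/\CC^*$ under the map $x_e=y_e=u_e$. This map is an embedding because $G$ is connected.

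Let $\mathbf d$ be an integer vector with $0\leq\mathbf d\leq\deg(G)-\one$ and coordinate sum $|E(G)|-1$. Impose $d_v$ generic linear equations on the variables $u_e$ with $e$ incident to $v$, for each $v$. By Bertini's theorem, the number of solutions in $T$ is finite and equals the coefficient of $\mathbf z^{\deg(G)-\one-\mathbf d}$ in $\mathfrak S_G(\mathbf z)$. By Cramer's rule, this number is $1$ if all maximal minors of the system are nonzero, and $0$ otherwise.

Let $E_S$ be the set of edges meeting $S\subseteq V(G)$. By Hall's theorem, the minor omitting the column $e$ is nonzero if and only if $\sum_{v\in S}d_v\leq|E_S\setminus\{e\}|$ for all $S$. So the coefficient is $1$ exactly when
\begin{equation}
\label{eqn:dragon}
\sum_{v\in S}d_v\leq|E_S|-1\qquad\text{for all nonempty }S\subseteq V(G).
\end{equation}
Given the coordinate sum, these inequalities already imply $0\leq\mathbf d\leq\deg(G)-\one$. The polytope $Z_G+\indeg(G)=\sum_e[\one_{t(e)},\one_{s(e)}]$ is cut out by the inequalities $\sum_{v\in S}p_v\leq|E_S|$, with equality for $S=V(G)$ \cite[Proposition 6.3]{Pos09}. Thus~\eqref{eqn:dragon} says that $\mathbf p=\mathbf d-\indeg(G)$ lies in $Z_G^-$, and the formula follows.
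\end{proof}

\end{document}
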